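\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[Blowups and flops which cannot be made generic]
{Blowups and flops of Calabi-Yau $3$-folds which cannot be made generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From one family of Kummer surfaces we construct two rigid Calabi-Yau
$3$-folds. One has a primitive contraction of a singular del Pezzo surface,
which answers a question of Wilson in the negative. The other has a primitive
flop of $(0,-2)$-curves, which disproves Clemens' conjecture that flopping
curves split into $(-1,-1)$-curves under a global deformation.
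\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a smooth projective Calabi-Yau $3$-fold. Its Donaldson-Thomas
invariants \cite{Thomas, MNOP} and its Gromov-Witten invariants are constant in
families. To find how they behave under a birational contraction of $X$, one
would therefore like to deform $X$ first, until the exceptional locus is as
simple as possible.

This can be done in a neighbourhood of the exceptional locus. There a flopping
curve splits into disjoint $(-1,-1)$-curves \cite{Friedman}, and the del Pezzo
surface collapsed by a primitive contraction can be smoothed (see
\cite[\S 2]{Wilson}). Such local deformations extend to almost complex
structures on $X$, which is enough for Gromov-Witten theory
\cite{Wilson, L-R}. Moduli spaces of sheaves need an integrable structure. Hu
and Li \cite{H-L} obtained the flop formula for Donaldson-Thomas invariants when
the curves are disjoint $(-1,-1)$-curves. Other flops were treated later, by
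different arguments, in work of Toda \cite{Toda}, Calabrese \cite{Calabrese} and
Ke \cite{Ke}.

Whether these simplifications can be made globally is an old problem. Wilson
\cite[\S 2]{Wilson} records a conjecture of Clemens: the exceptional locus of a
primitive small contraction splits into $(-1,-1)$-curves under some holomorphic
deformation of $X$. If so, every flop of Calabi-Yau $3$-folds would reduce to
the case of Hu and Li. In the same place Wilson asks whether a surface collapsed
to a point by a primitive contraction becomes a smooth del Pezzo surface under
some holomorphic deformation of $X$. This question comes up again in
\cite{Peternell}. The closest earlier result that we know is an example of
Namikawa \cite{Namikawa}, analysed further by Rossi \cite{Rossi}. It has pairs
of $(-1,-1)$-curves which meet and cannot all be separated. The contraction
there is not primitive, and each curve already has the generic normal bundle.

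We show that the conjecture is false and that the question has a negative
answer. We construct a rigid Calabi-Yau $3$-fold containing a quadric cone, and
a simply connected rigid Calabi-Yau $3$-fold with a primitive flop of
$(0,-2)$-curves. On the second one, the Donaldson-Thomas invariant of the
flopping class is twice the number of curves, and no deformation changes this.

Both examples are resolved quotients of one family of Kummer surfaces over
$\PP^1$. Its total space has singular points $y_0^2+y_1^2+y_2^2=z^4$, most of
which are permuted freely by an automorphism of order three. Passing to the
quotient keeps these points and removes all deformations. The examples are
relatives of the fiber products of Schoen \cite{Schoen} and of the Kummer
fibrations in \cite{K-K, DHNT}. We compute $b_3$ from the monodromy of the
fibration, as is done in \cite{DHNT}.

Section 2 describes the family and proves a criterion for rigidity. In
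section 3 we construct the blowup of a point whose exceptional divisor is a
quadric cone. In section 4 we construct the flop.

\section{\bf Preliminaries}

In this section we fix conventions and build the singular $3$-folds which will
be resolved later. We refer to \cite{K-M} for birational geometry. Cohomology
has rational coefficients unless a sheaf is indicated.

A Calabi-Yau $3$-fold is a smooth complex projective $3$-fold with trivial
canonical bundle and $H^1(\cO)=0$. It is rigid if $H^1(T_X)=0$, or equivalently
if $b_3=2$. Suppose a smooth family of compact K\"ahler manifolds over a
connected base has a rigid Calabi-Yau fiber. Then every fiber is a rigid
Calabi-Yau $3$-fold, so the family is locally trivial. A primitive contraction
is a birational morphism of relative Picard number one onto a normal projective
variety.

Let $V_m$ be the germ at the origin of
\[
y_0^2+y_1^2+y_2^2=z^{2m},\qquad\text{or equivalently}\qquad uu'=w^2-z^{2m}.
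\]
Thus $V_1$ is a node. The following facts are standard (see \cite[\S 5]{Reid}).
The germ $V_m$ has two small resolutions, the blowups of the ideals
$(u,w\pm z^m)$, and $z$ is a submersion on each of them. Its class group is
$\Z$, and every divisorial ideal is isomorphic to a power of one of these two
ideals. The exceptional curve is a smooth rational curve. Its normal bundle is
$\cO(-1)^{\oplus2}$ for $m=1$ and $\cO\oplus\cO(-2)$ for $m\ge2$, and its scheme
of embedded deformations is $\operatorname{Spec}\C[z]/(z^m)$.

\begin{lemma}\label{small}
Let $D\subset V_m$ be a smooth surface through the origin. Then the blowup of
$V_m$ along $D$ is one of the two small resolutions.
\end{lemma}

\begin{proof}
If $D$ were Cartier, then $V_m$ would be smooth. So the ideal of $D$ is
isomorphic to a positive power of one of the two ideals above.
\end{proof}

We shall also take quotients of smooth $3$-folds by automorphisms of order three
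which preserve a volume form. The singularities are then points of type
$\frac13(1,1,1)$ and smooth curves of transversal type $A_2$. Blowing up the
reduced singular locus gives a crepant resolution. Its exceptional divisors are
planes and ruled surfaces over the fixed curves.

Now we define the family. Let $\omega=e^{2\pi i/3}$, and let $(x:y)$ be
coordinates on $\PP^5$, where $x=(x_j)$, $y=(y_j)$ and $j\in\Z/3$. Put
$A_l(x)=\sum_j\omega^{jl}x_j^2$. Let $B=\PP^1$ with coordinate $r$, and put
$v=r^4$. For $r\ne0,\infty$, let $\cK_r\subset\PP^5$ be cut out by
\begin{equation}\label{family}
\begin{aligned}
F_0&=A_0(y)-A_0(x),\\
F_1&=A_1(y)-vA_1(x),\\
F_2&=A_2(y)-v^{-1}A_2(x).
\end{aligned}
\end{equation}
Using $vF_2$ in place of $F_2$ near $r=0$, and $v^{-1}F_1$ in place of $F_1$
near $r=\infty$, we get a family $\cK\to B$. Put
\[
B^\circ=B\setminus\big(\{0,\infty\}\cup\{r^{12}=1\}\big).
\]

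Let $(\tau x)_j=x_{j-1}$, so that $A_l(\tau x)=\omega^lA_l(x)$. Then $\cK$ has
the automorphisms
\begin{align*}
g(r,x,y)&=(\omega r,\ \tau x,\ \tau^{-1}y),\\
h(r,x,y)&=(-1/r,\ y,\ x),\\
k(r,x,y)&=(-r,\ x,\ -y).
\end{align*}
We have $g^3=h^2=k^2=1$ and $hgh=g^{-1}$, and $k$ commutes with $g$ and $h$. Put
\[
G=\langle g,h\rangle\cong S_3,\qquad G'=G\times\langle k\rangle .
\]
Both groups act freely on $B^\circ$. The function $t=r^3-r^{-3}$ is a coordinate
on $B/G$.

\begin{lemma}\label{fibers}
The fibers of $\cK$ are as follows.
\begin{enumerate}
\item[(i)] For $r\in B^\circ$, $\cK_r$ is a smooth K3 surface of Picard number
at least $19$.
\item[(ii)] $\cK_0$ is a K3 surface with eight nodes. They are obtained by
changes of signs from
\[
p=(1:\omega:\omega^2:0:0:0),\qquad p'=(0:0:0:1:\omega^2:\omega).
\]
At each of them $\cK$ is isomorphic to $V_2$, with $k$ acting as $-1$, and $k$
fixes no other point of $\cK_0$. The automorphism $g$ fixes $p$ and $p'$, and
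the other six nodes form two free $g$-orbits.
\item[(iii)] For $r^{12}=1$, $\cK_r$ is a union of eight planes. The singular
points of $\cK$ on it are nodes. On a small resolution of these nodes, the fiber
is a reduced normal crossing divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
An intersection of three diagonal quadrics is a smooth surface at a point if the
coefficient vectors of the nonzero coordinates of that point span $\C^3$.

(i) The six coefficient vectors in \eqref{family} are
$\pm(1,\lambda,\lambda^{-1})$, where $\lambda$ runs through the distinct numbers
$\omega^j$ and $v\omega^j$. Any three are independent. So every point of $\cK_r$
has at least four nonzero coordinates, and $\cK_r$ is smooth. After rescaling
the coordinates, the equations become $\sum_\lambda\lambda^lz_\lambda^2=0$ for
$l=0,1,2$. By a classical theorem of Klein \cite[\S 10.3]{Dolgachev}, this is
the Kummer surface of the Jacobian $J$ of the curve
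\[
w^2=(\lambda^3-1)(\lambda^3-v^3).
\]
The maps $(\lambda,w)\mapsto(\omega\lambda,w)$ and
$(\lambda,w)\mapsto(v/\lambda,r^6w/\lambda^3)$ generate a group $S_3$, which
acts irreducibly on the holomorphic $1$-forms. So
$\operatorname{End}(J)\otimes\Q$ contains $M_2(\Q)$, and $J$ is isogenous to the
square of an elliptic curve. Hence $\rho(\cK_r)=16+\rho(J)\ge19$.

(ii) At $r=0$ the coefficient vectors are $-(1,0,\omega^{2j})$ for $x_j$ and
$(1,\omega^j,0)$ for $y_j$. Any two are independent, and the only dependent
triples are those of $x$ and of $y$. So the singular points of $\cK_0$ are its
points with $y=0$ or $x=0$. These are the eight points listed, and they are also
the fixed points of $k$.

Near a point with $y=0$, the equations $F_0=vF_2=0$ express the two affine
$x$-coordinates as functions of the $y_j^2$ and of $r^4$. The remaining equation
is $A_1(y)=r^4A_1(x)$, where $A_1(x)$ is a $k$-invariant unit. This is $V_2$,
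with $z=rA_1(x)^{1/4}$. The points with $x=0$ are treated in the same way. The
statement on $g$ follows from its formula.

(iii) Using $g$, we may assume $v=1$. Put $a_j=y_j+x_j$, $b_j=y_j-x_j$ and
$n_j=a_j^2+b_j^2$, and take the local coordinate
\[
\delta=\frac{v-1}{2(\omega-\omega^2)(v+1)}
\]
on $B$. Then the equations of $\cK$ are equivalent to
\begin{equation}\label{octahedron}
a_jb_j=\delta\,(n_{j-1}-n_{j+1}),\qquad j\in\Z/3,
\end{equation}
as one sees by multiplying by $\omega^{jl}$ and summing over $j$. The fiber
$\delta=0$ consists of eight planes.

Take a point of this fiber, and let $I$ be the set of $j$ with $a_j=b_j=0$
there. For $j\notin I$ we have $n_j\neq0$, and the $j$-th equation eliminates
whichever of $a_j,b_j$ vanishes. There are three cases.

If $I$ is empty, the fiber is smooth at the point.

If $I=\{j\}$, the remaining equation is $a_jb_j=\delta w$ with
$w=n_{j-1}-n_{j+1}$. On the double line of the fiber, $w$ is the difference of
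the squares of the two coordinates, so its zeros are simple. Hence $\cK$ is
smooth or has a node.

If $I$ has two elements, say $1$ and $2$, then up to units the remaining
equations are $\delta=a_1b_1=a_2b_2$. This is a node.

In every chart of a small resolution of these local models, $\delta$ is a
product of distinct coordinates.
\end{proof}

Let $\mu$ be the standard generator of $K_{\PP^5}(6)$, and put
\[
\varpi=\operatorname{Res}\frac{\mu}{F_0F_1F_2},\qquad \Omega=\varpi\wedge dt .
\]
The relative form $\varpi$ generates the dualizing sheaf of $\cK/B$ for
$r\ne0,\infty$. The automorphism $g$ fixes $\mu$ and $F_0F_1F_2$, and $h$
changes the sign of both. So $\varpi$ is $G$-invariant. The automorphism $k$
changes the signs of $\varpi$ and of $t$. Therefore $\Omega$ is $G'$-invariant.

Near $r=0$ the relative dualizing sheaf is generated by $r^{-4}\varpi$, and
\begin{equation}\label{volume}
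\Omega=3(1+r^6)\,(r^{-4}\varpi)\wedge dr .
\end{equation}
So $\Omega$ generates the canonical sheaf of $\cK_\Delta$, the part of $\cK$
over a small disc $\Delta$ centred at $r=0$.

\begin{lemma}\label{model}
For $\Gamma=G$ or $G'$, there is a normal projective $3$-fold $Y_\Gamma$ with a
morphism to $B/\Gamma$ such that the following hold.
\begin{enumerate}
\item[(i)] Away from the fibers over the images of $\{r^{12}=1\}$, it coincides
with $\cK/\Gamma$.
\item[(ii)] The components of those fibers are rational surfaces.
\item[(iii)] Away from the fiber over the image of $r=0$, it is smooth and
$\Omega$ is a nowhere vanishing $3$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
We first change $\cK$ over $\{r^6=-1\}$. This set is the $G'$-orbit of $r=i$,
whose stabilizer in either group is $\langle h\rangle$. In the coordinates of
\eqref{octahedron}, $h$ acts by $(\delta,a,b)\mapsto(-\delta,a,-b)$. Make the
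elementary transformation of $\PP^5\times B$ along the plane $\{r=i,\ b=0\}$ and
along its $G'$-translates. Near $r=i$ this is the substitution $b=\delta c$.
Let $\cK^\flat$ be the strict transform of $\cK$. It is projective, and $G'$
acts on it. Since $h$ fixes $a$ and $c$, the quotient $\cK^\flat/\Gamma$ is
given near each of the corresponding fibers by
\begin{equation}\label{cusp}
a_jc_j=a_{j-1}^2-a_{j+1}^2+e\,(c_{j-1}^2-c_{j+1}^2),\qquad e=\delta^2 .
\end{equation}

The locus $e=0$ in \eqref{cusp} consists of three parts. These are the plane
$\Pi=\{a=0\}$, the rational surface on which $a_0a_1a_2\ne0$, and the curves on
which $a_j=0$ and $a_{j-1}^2=a_{j+1}^2\ne0$. It has dimension two, so
\eqref{cusp} does define the strict transform. Off $\Pi$, the three equations
have independent differentials. Indeed, the $j$-th differential is the only one
involving $dc_j$ if $a_j\ne0$, and it involves $da_{j-1}$ if $a_j=0$.

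On $\Pi$ the differentials are $c_j\,da_j-(c_{j-1}^2-c_{j+1}^2)\,de$. They are
dependent at nine points, which are of two kinds.

At six of them, $c_j=0$ and $w=c_{j-1}^2-c_{j+1}^2=0$ for some $j$. We can
eliminate $a_{j-1}$ and $a_{j+1}$, which are multiples of $e$ to first order.
The quadratic part of the remaining equation is $a_jc_j-ew$ plus a multiple of
$e^2$.

The other three are the coordinate points. At $c=(1,0,0)$ we can eliminate $a_0$
and $e$, and the quadratic part of the remaining equation is
$a_1c_1+a_2c_2-a_1^2+a_2^2$.

So all nine points are nodes. By Lemma \ref{small}, blowing up $\Pi$ resolves
them. The substitution $b=\delta c$ takes a factor $\delta^3$ out of $\mu$ and a
factor $\delta$ out of each equation. Thus $\varpi$ generates the relative
dualizing sheaf of \eqref{cusp}. Since $dt$ is a unit times $de$, the form
$\Omega$ has no zero or pole along these fibers.

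Next consider $\{r^6=1\}$, where $dt\ne0$. The group $G$ acts freely and
transitively on this set. The stabilizer of $r=1$ in $G'$ is generated by $kh$,
which acts on the fiber by $(x:y)\mapsto(y:-x)$. For any signs $\epsilon_j$, it
carries the plane $\{y_j=\epsilon_jx_j\}$ to the disjoint plane
$\{y_j=-\epsilon_jx_j\}$. So for both groups the quotient map is \'etale along
these fibers, and it embeds each of the planes. By Lemmas \ref{fibers}(iii) and
\ref{small}, blowing up the images of the planes one after another gives a
projective small resolution. The result is $Y_\Gamma$.
\end{proof}

The stabilizer of $r=0$ is $\langle g\rangle$ in $G$ and $\langle g,k\rangle$ in
$G'$. Near its one remaining special fiber, $Y_\Gamma$ is the quotient of
$\cK_\Delta$ by this stabilizer. The next lemma is the source of rigidity in
both examples.

\begin{lemma}\label{rigid}
Let $X\to Y_\Gamma$ be a projective crepant resolution, which is an isomorphism
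over the smooth locus and whose exceptional divisors are rational. Then $X$ is a
rigid Calabi-Yau $3$-fold.
\end{lemma}

\begin{proof}
By Lemma \ref{model} and \eqref{volume}, $\Omega$ trivializes $K_X$. Since $X$
is fibered in K3 surfaces over $\PP^1$, we have $H^1(\cO_X)=0$. As
$h^{3,0}(X)=1$, it remains to prove that $b_3(X)\le2$.

Let $\mathbb H$ be the local system on $B^\circ$ with stalks $H^2(\cK_r)$. We
write $j$ for the inclusion of a punctured curve in its compactification. Let
$X^\circ\subset X$ be the part over $U=B^\circ/\Gamma$.

Every component of $X\setminus X^\circ$ is rational or is birational to a
quotient of $\cK_0$. So its resolution has $b_1=0$. By
\cite[III, 8.2.8]{Deligne}, the kernel of $H^3(X)\to H^3(X^\circ)$ is the sum of
the Gysin images of the groups $H^1$ of these resolutions. It is therefore zero.
By the Leray spectral sequence,
$H^3(X^\circ)=H^1(B^\circ,\mathbb H)^\Gamma$. The part of weight three of
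$H^1(B^\circ,\mathbb H)$ is $H^1(B,j_*\mathbb H)$ (see \cite{Zucker}). Since
$G\subset\Gamma$, we obtain
\begin{equation}\label{bound}
b_3(X)\le\dim H^1(B,j_*\mathbb H)^G .
\end{equation}

Write $\mathbb H=\mathbb N\oplus\mathbb T$, where the stalks of $\mathbb N$ and
$\mathbb T$ at a very general point are the algebraic and the transcendental
parts. By Lemma \ref{fibers}(i), $\mathbb T$ has rank $n\le3$.

All local monodromies of $\mathbb H$ are unipotent. At $r^{12}=1$ this follows
from Lemma \ref{fibers}(iii). At $r=0$ a small resolution of the eight points
gives a smooth family, so the monodromy is trivial. The same holds at $r=\infty$
by applying $h$. On the other hand, $\mathbb N$ has finite monodromy by the
Hodge index theorem. So $\mathbb N$ is constant, and $H^1(B,j_*\mathbb N)=0$.

Thus the right side of \eqref{bound} is $\dim H^1(\PP^1,j_*\overline{\mathbb
T})$, where $\overline{\mathbb T}$ is the descent of $\mathbb T$ to the
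$t$-line. It has four punctures $s=0,\,2i,\,-2i,\,\infty$. Let $M_s$ be the
local monodromy, and let $d_s$ be the rank of $M_s-1$.

\smallskip
\noindent{\bf Claim:} We have $d_\infty\le2$, and $d_s\le n-1$ for $s=0,\pm2i$.
\smallskip

Indeed, $M_\infty^3=1$, so $d_\infty$ is even and at most $3$. The map
$B\to B/G$ is unramified over $t=0$, so $M_0$ is unipotent. The points
$s=\pm2i$ are the images of the fixed points $r_0=\mp i$ of $h$. Near $r_0$, the
form $\varpi$ generates the relative dualizing sheaf of the semistable family in
Lemma \ref{fibers}(iii). Hence it generates the Hodge subbundle $F^2$ of the
canonical extension of $\mathbb T$ \cite{Steenbrink}. The involution $h$ acts on
the fiber of this extension at $r_0$ as the semisimple part of $M_s$, and it
fixes the nonzero vector $\varpi(r_0)$. So $1$ is an eigenvalue of $M_s$. This
proves the claim.

Suppose that $\overline{\mathbb T}$ has a nonzero global section. The invariants
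form a Hodge substructure by the theorem of the fixed part
\cite[II, 4.1]{Deligne}, and the transcendental part of $H^2$ of a projective K3
surface is irreducible. So $\overline{\mathbb T}$ is constant, and its $H^1$
vanishes. Otherwise $H^0$ and, by duality, $H^2$ of $j_*\overline{\mathbb T}$
vanish. The Euler characteristic then gives
\[
\dim H^1(\PP^1,j_*\overline{\mathbb T})=\sum_sd_s-2n\le 2+3(n-1)-2n\le2 .
\]
In either case \eqref{bound} yields $b_3(X)\le2$.
\end{proof}

\section{\bf Blowup at a point and a quadric cone}

In this section we resolve $Y_{G'}$ and answer Wilson's question.

The local model is the germ $V_2/\{\pm1\}$. The blowup of $\C^4/\{\pm1\}$ at the
origin is the total space of $\cO_{\PP^3}(-2)$. If $u$ is the fiber coordinate,
the strict transform of $V_2/\{\pm1\}$ is
\begin{equation}\label{cone}
y_0^2+y_1^2+y_2^2=u\,z^4 .
\end{equation}
Its exceptional divisor $E=\{u=0\}$ is a quadric cone in $\PP^3$. The $3$-fold
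\eqref{cone} is smooth at the smooth points of the Cartier divisor $E$. It is
also smooth at the vertex, because $z\ne0$ there. Finally
$\cO_E(E)=\cO_E(-2)=K_E$, so the blowup is crepant.

\begin{theorem}\label{blowupthm}
There is a rigid Calabi-Yau $3$-fold $X'$ with a primitive contraction
$X'\to Y'$ which is the blowup of an isolated singular point, and whose
exceptional divisor $E$ is a quadric cone. In particular, $E$ does not become a
smooth del Pezzo surface under any deformation of $X'$.
\end{theorem}

\begin{proof}
By Lemma \ref{fibers}(ii), $\cK_\Delta/\langle k\rangle$ has exactly eight
singular points, each isomorphic to $V_2/\{\pm1\}$. Let $Z$ be its blowup at the
images of $p$ and $p'$. Then $g$ acts on $Z$ and preserves $\Omega$, which
generates $K_Z$. The six singular points of $Z$ form two free orbits, so the
fixed locus of $g$ lies in the smooth part of $Z$.

\smallskip
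\noindent{\bf Claim:} Every curve fixed pointwise by $g$ in $Z$ is rational.
\smallskip

Such a curve lies over $r=0$. Suppose first that it lies in one of the two
exceptional cones. The action of $g$ on this cone is linear. It is not trivial,
since $g$ preserves a volume form. So the curve is a line or a conic.

Otherwise it is birational to the image of a curve in $\cK_0$ whose points are
fixed by $g$ or by $gk$. Since $(gk)^4=g$, they are fixed by $g$. The three
eigenspaces of $(\tau,\tau^{-1})$ on $\C^6$ have dimension two, so this curve in
$\cK_0$ is a line. This proves the claim.

Now replace $\cK_\Delta/\langle g,k\rangle\subset Y_{G'}$ by $Z/\langle
g\rangle$. The result is projective, because minus the exceptional divisor is
$\Q$-Cartier and relatively ample. Next blow up the image of the fixed locus of
$g$. We are left with a projective $3$-fold with exactly two singular points,
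both isomorphic to $V_2/\{\pm1\}$. Let $Y'$ be its blowup at one of them, and
let $X'$ be the blowup of $Y'$ at the other.

All these modifications are crepant, and their exceptional divisors are rational
by the claim. So $X'$ is a rigid Calabi-Yau $3$-fold by Lemma \ref{rigid}. By
\eqref{cone}, the exceptional divisor $E$ of $X'\to Y'$ is a quadric cone. It
has Picard number one, so the contraction is primitive. Finally, every
deformation of $X'$ is locally trivial, and $E$ does not move in $X'$ since
$H^0(\cO_E(-2))=0$.
\end{proof}

\section{\bf Small resolutions and a flop of $(0,-2)$-curves}

In this section we resolve $Y_G$ and disprove the conjecture of Clemens. The
singular points of $\cK_\Delta$ now have to be resolved by small resolutions. To
keep these projective, we need $G$-invariant divisors through the points. They
are swept out by lines on the Kummer surfaces.

For $r\ne\infty$, let $\ell_r\subset\PP^5$ be the line
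\[
x_j=\omega^j\alpha+r^2\omega^{2j}\gamma,\qquad
y_j=r^2\omega^j\alpha+\omega^{2j}\gamma,\qquad(\alpha:\gamma)\in\PP^1 .
\]
Let $\sigma$ be the automorphism of $\cK$ which changes the signs of
$x_1,x_2,y_1,y_2$.

\begin{lemma}\label{lines}
The lines $\ell_r$ sweep out a $G$-invariant surface $\Sigma\subset\cK$. It is
smooth in $\cK_\Delta$, and the singular points of $\cK_\Delta$ on it are $p$
and $p'$. The $G$-orbit of $\sigma(\Sigma)$ consists of three surfaces, and each
of the other six singular points of $\cK_\Delta$ lies on exactly one of them.
\end{lemma}

\begin{proof}
On $\ell_r$ we have
\begin{align*}
(A_0,A_1,A_2)(x)&=(6r^2\alpha\gamma,\ 3\alpha^2,\ 3r^4\gamma^2),\\
(A_0,A_1,A_2)(y)&=(6r^2\alpha\gamma,\ 3r^4\alpha^2,\ 3\gamma^2).
\end{align*}
So $\ell_r\subset\cK_r$. Substitution gives $g(\ell_r)=\ell_{\omega r}$ and
$h(\ell_r)=\ell_{-1/r}$. Over $\Delta$ the surface $\Sigma$ is a
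$\PP^1$-bundle. The only points of $\ell_0$ with $y=0$ or $x=0$ are $p$ and
$p'$.

Since $\sigma$ commutes with $h$, the $G$-orbit of $\sigma(\Sigma)$ is its orbit
under $g$. The singular points of $\cK_\Delta$ on $\sigma(\Sigma)$ are
$\sigma(p)$ and $\sigma(p')$, one from each of the two free $g$-orbits.
\end{proof}

For a numerical curve class $\beta$ on a Calabi-Yau $3$-fold $X$, let
$I_n(X,\beta)$ be the Hilbert scheme of subschemes of class $\beta$ and
holomorphic Euler characteristic $n$. The degree $N_{n,\beta}$ of its virtual
class is the Donaldson-Thomas invariant \cite{MNOP}.

\begin{theorem}\label{flopthm}
There is a simply connected rigid Calabi-Yau $3$-fold $X$ with a primitive small
contraction $\varphi\colon X\to Y$ which has the following properties.
\begin{enumerate}
\item[(i)] The exceptional locus of $\varphi$ consists of $m$ disjoint smooth
rational curves, where $m$ is $1$ or $2$. Each has normal bundle
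$\cO\oplus\cO(-2)$. They do not split into $(-1,-1)$-curves under any
deformation of $X$.
\item[(ii)] These curves have the same class $\beta$. The scheme $I_1(X,\beta)$
is a disjoint union of $m$ copies of $\operatorname{Spec}\C[z]/(z^2)$, and
$N_{1,\beta}=2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be the blowup of $\cK_\Delta$ along $\Sigma$. By Lemmas \ref{lines} and
\ref{small}, it is a $g$-equivariant small resolution of $p$ and $p'$, and an
isomorphism elsewhere. Replace $\cK_\Delta/\langle g\rangle\subset Y_G$ by
$Z/\langle g\rangle$. The image of $\Sigma$ defines a divisor on the resulting
$3$-fold. It is $\Q$-Cartier on $Z/\langle g\rangle$, and it is Cartier on the
rest, which is smooth by Lemma \ref{model}. Its negative is ample relative to
$Y_G$, so this $3$-fold is projective.

The fixed locus of $g$ lies in the smooth part of $Z$. A curve in it is an
exceptional curve of $Z\to\cK_\Delta$, or the strict transform of a line given
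by an eigenspace of $(\tau,\tau^{-1})$. So blowing up the image of the fixed
locus is crepant and creates only rational divisors. We obtain a projective
$3$-fold $W$ with exactly two singular points, both isomorphic to $V_2$.

Let $D\subset W$ be the divisor defined by the image of $\sigma(\Sigma)$. By
Lemma \ref{lines}, it passes through both singular points and is smooth there.
Let $X$ be the blowup of $W$ along $D$. By Lemma \ref{small}, $X$ is smooth, and
the exceptional locus of $X\to W$ consists of two disjoint curves $C$ and $C'$
with normal bundle $\cO\oplus\cO(-2)$. By Lemma \ref{rigid}, $X$ is a rigid
Calabi-Yau $3$-fold.

The generic fiber of $\Sigma/G\to B/G$ is a smooth curve of genus zero. By
Tsen's theorem it has a rational point, so $X\to B/G$ has a section. The smooth
fibers are simply connected, so the fundamental group of the part of $X$ over
$B^\circ/G$ is generated by loops in this section. This group surjects onto
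$\pi_1(X)$, and the section is a sphere. Hence $X$ is simply connected.

(i) The cone of curves of $X$ over $W$ is spanned by $[C]$ and $[C']$. If these
classes are proportional, take $Y=W$. Otherwise $[C]$ spans an extremal ray of
this cone. The strict transform $\widetilde D$ of $D$ satisfies
\[
\widetilde D\cdot C=\widetilde D\cdot C'=-1 .
\]
So we can apply the contraction theorem \cite[Theorem 3.25]{K-M} over $W$ to the
klt pair $(X,\epsilon\widetilde D)$, where $0<\epsilon\ll1$. It gives a
primitive contraction whose exceptional locus is $C$. In either case the
exceptional curves cannot split, because every deformation of $X$ is locally
trivial.

(ii) If $[C]$ and $[C']$ are proportional, then they are equal, since they have
the same degree on $\widetilde D$. Put $\beta=[C]$. An effective cycle of class
$\beta$ is contracted by $\varphi$ and has degree $-1$ on $\widetilde D$. So it
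is one exceptional curve with multiplicity one. A subscheme with this cycle and
with Euler characteristic $1$ is the reduced curve itself. Its scheme of
deformations is $\operatorname{Spec}\C[z]/(z^2)$, because it is the exceptional
curve over a point $V_2$. This scheme is the critical locus of $z^3$, so its
Behrend function is $2$. By \cite{Behrend}, $N_{1,\beta}$ is the Euler
characteristic of $I_1(X,\beta)$ weighted by the Behrend function. Hence
$N_{1,\beta}=2m$.
\end{proof}

It is instructive to set Theorem \ref{flopthm} beside \cite[\S 4]{H-L} and
\cite[Proposition 1.1]{Wilson}. By the latter, the exceptional curves of
$\varphi$ do split into $(-1,-1)$-curves for a nearby almost complex structure.
The invariant $N_{1,\beta}$ is also the one that $2m$ such curves would give.
Yet the flop of $\varphi$ is not a deformation of any flop treated in
\cite{H-L}. So already for Calabi-Yau $3$-folds, the formulas of
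\cite{Toda, Calabrese, Ke} cannot be obtained from that case by deforming $X$.

Our examples leave two cases open. We do not know whether a flopping curve with
normal bundle $\cO(1)\oplus\cO(-3)$ can persist under all deformations. Nor do
we know this for a singular del Pezzo surface of degree at most five, which is
the case raised in \cite{Peternell}.

\end{document}
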